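\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Online Independent Set with Stochastic Inputs:\\
The Right Dependence on Inductive Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximum (weight) independent set on graphs of inductive independence number $\rho$ in the secretary, prophet-inequality and period models. Using a single sample of the input, G\"obel, Hoefer, Kesselheim, Schleiden and V\"ocking obtained competitive ratio $O(\rho^2)$ without weights and $O(\rho^2\log n)$ with weights. They also proved a lower bound of $\Omega(\log n/\log^2\log n)$ for the weighted problem.

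We show that a single sample suffices for ratio $O(\rho)$ in the unweighted problem, which is optimal in all three models. The algorithm tests every arriving node against its own random half of the sample.

With weights, the models differ. In the secretary model the optimal ratio is $\Theta(\log n/\log\log n)$ whenever $\rho\le(\log n)^{1-\varepsilon}$. In the prophet-inequality model it is $\Theta(\rho\log n/\log 2\rho)$ for all $1\le\rho\le\log n$, and beyond that it stays at the value known for arbitrary downward-closed constraints. In the period model it lies between this bound and $O(\rho\log n)$. For every fixed $\rho$, all of these bounds are tight.
\end{abstract}

\section{Introduction}

An admission control protocol receives requests one at a time and must grant or refuse each of them on the spot. If requests are nodes and incompatible pairs are edges, the protocol computes an independent set online. We write Max-IS for the problem of maximizing the number of accepted nodes and Max-Weight-IS for that of maximizing their weight. On worst-case inputs every algorithm has competitive ratio $\Omega(n)$, even on interval graphs. G\"obel et al.~\cite{GHKSV} showed that far more is possible if the input is partly random and the graph has small inductive independence number.

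Given a linear order $\prec$ on the nodes, let $\Gamma(v)$ be the set of neighbors $u$ of $v$ with $u\succ v$. The \emph{inductive independence number} is the least $\rho\ge1$ such that, for some order, no set $\Gamma(v)$ contains more than $\rho$ independent nodes. It does not grow when we pass to an induced subgraph. Chordal graphs, and in particular interval graphs, have $\rho=1$, and disk graphs have $\rho\le5$~\cite{Akcoglu,YeBorodin}.

The main theorem of~\cite{GHKSV} is an $O(\rho^2)$-competitive algorithm for Max-IS. It pays one factor $\rho$ for solving a sample greedily and another for resolving conflicts online. For Max-Weight-IS that paper leaves a gap between $O(\rho^2\log n)$ and $\Omega(\log n/\log^2\log n)$. We show that one factor $\rho$ is enough, and we determine how $\rho$ and $n$ interact when there are weights.

\subsection{Description of the Models}

We use the three models of~\cite{GHKSV}. Weights are non-negative integers, restricted to $\{0,1\}$ for Max-IS.
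\begin{itemize}
\item \emph{Secretary model:} The $n$ nodes of an unknown weighted graph arrive in uniformly random order. Each reveals its weight and its edges to earlier nodes. The number $n$ is known.
\item \emph{Prophet-inequality model:} A graph on $n$ nodes and independent distributions of their weights are known. The nodes arrive in adversarial order and reveal their weights. The adversary does not see weights that have not been revealed.
\item \emph{Period model:} In each period, every node of a fixed weighted graph is present independently with an unknown probability. This probability changes by at most a constant factor $c\ge1$ between periods. Having observed the previous period, the algorithm receives the present nodes in adversarial order. Here $n$ is an upper bound on their expected number.
\end{itemize}
The competitive ratio is the expected weight of an optimal solution, assumed finite, divided by the expected weight of the algorithm's solution. Algorithms know $c$ and an upper bound $\rho$, but they need not know $\prec$. Asymptotic notation hides the dependence on $c$. The symbol $\log$ denotes the binary logarithm, and $n$ is at least a sufficiently large constant.

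\subsection{Our Contribution}

The table lists the resulting bounds on the best possible ratio. We write $\rho_*=\min\{\rho,\log n\}$, and $\varepsilon>0$ is any constant. The lower bound $\Omega(\rho)$ for Max-IS requires $n\ge\rho^{\rho+1}$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
 & Max-IS & Max-Weight-IS\\
\hline
All models, by~\cite{GHKSV} & $O(\rho^2)$ & $O(\rho^2\log n)$, \ $\Omega(\log n/\log^2\log n)$\\
\hline
Secretary & $\Theta(\rho)$ & $\Theta(\log n/\log\log n)$ \ if $\rho\le(\log n)^{1-\varepsilon}$\\
Prophet-inequality & $\Theta(\rho)$ & $\Theta(\rho_*\log n/\log 2\rho_*)$\\
Period, graph sampling & $\Theta(\rho)$ & $O(\rho\log n)$, \ $\Omega(\rho_*\log n/\log 2\rho_*)$\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:model} recalls the graph sampling model, which unifies the three models, and reduces it to a simpler form. Section~\ref{sec:unweighted} presents the $O(\rho)$-competitive algorithm for Max-IS. It declares a node a candidate if the node belongs to an optimal solution of itself together with a random half of the sample. Drawing a new half for every node limits the correlation between candidates, and this is what saves the second factor $\rho$.

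Section~\ref{sec:weighted} treats weights. The same candidates give ratio $O(\rho\log n)$ in adversarial order and $O(\rho+\log n/\log(2+\frac{\log n}{\rho}))$ in random order. With known distributions, we show that all weights within a factor $\sqrt{2\rho}$ can be handled together at cost $O(\rho)$. This saves a further factor $\log\rho$, and we prove a matching lower bound. For $\rho=1$ that lower bound is $\Omega(\log n)$, so the secretary and prophet-inequality models are separated already on chordal graphs.

Two limitations should be stated. For Max-Weight-IS in the period and graph sampling models, a factor $O(\log 2\rho)$ remains between our bounds when $\rho\le\log n$. Also, unlike the algorithm of~\cite{GHKSV}, ours do not run in polynomial time in general. Section~\ref{sec:unweighted} lists cases in which the sample-based ones do.

\subsection{Related Work}

Independent sets form a downward-closed family, so results on such families apply regardless of $\rho$. For $\{0,1\}$-weights, Babaioff, Immorlica and Kleinberg~\cite{BIK} proved a lower bound of $\Omega(\log n/\log\log n)$, and Rubinstein~\cite{Rubinstein} gave $O(\log n)$-competitive secretary and prophet algorithms. For general weights, Rubinstein and Singla~\cite{RS} gave an $O(\log n)$-competitive secretary algorithm and a nearly quadratic lower bound for the prophet problem. Zhang~\cite{Zhang} then established the tight ratios $\Theta(\log n)$ for the secretary problem and $\Theta(\log^2n/\log\log n)$ for the prophet problem. He also obtained $O(\log n/\log\log n)$ for the prophet problem with $\{0,1\}$-weights. To our knowledge, these bounds and those of~\cite{GHKSV} are the best published ones for our setting. Our weighted bounds go below those of~\cite{RS,Zhang} for every $\rho=o(\log n)$.

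For intervals, Im and Wang~\cite{ImWang} gave a secretary algorithm whose ratio is logarithmic in the maximum length, with a nearly matching lower bound. Chawla, Miller and Teng~\cite{CMT} obtained the tight sublogarithmic ratio for known distributions. Garg, Kar and Khan~\cite{GKK} studied intervals and hyperrectangles in random order. Baek and Ma~\cite{BaekMa} and Hoefer and Kodric~\cite{HK} gave guarantees that hold when entire neighborhoods have small independence number. With known distributions, ratio $O(\rho)$ for Max-IS follows by routine rounding of the marginals of the optimum. The difficulty in our setting is that only one sample is available.

We borrow several ideas. Testing a new element against a solution of earlier ones goes back to~\cite{KorulaPal,KRTV}, and marking followed by greedy conflict resolution is as in~\cite{GHKSV}. Averaging over subsamples is a known way to make a procedure stable~\cite{SBW}. Serving weight classes in successive time windows, heaviest first, is due to~\cite{RS}. Aminian, Niazadeh and Nuti~\cite{ANN} sample Gibbs distributions online, and Zhang~\cite{Zhang} compares the online value with an exponential moment of the optimum. We use both devices for known distributions. The building block of our main lower bound adapts the coding constructions of~\cite{RS,Zhang}. The new step there is to stack such blocks to arbitrary depth while keeping $\rho$ bounded.

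\section{Graph Sampling Model}\label{sec:model}

In the graph sampling model of~\cite{GHKSV}, every node $v$ of an unknown graph $G=(V,E)$ has a random input weight $w^I(v)$ and a random sample weight $w^S(v)$. The pairs $(w^I(v),w^S(v))$ are independent across nodes. For every $v$ and $b>0$, the probabilities $\Pr{w^I(v)=b}$ and $\Pr{w^S(v)=b}$ are within a factor $c$ of each other. Let $V^I$ and $V^S$ be the sets of nodes with positive input and sample weight, respectively, and let $n\ge\Ex{|V^I|}$.

The algorithm is given $G[V^S]$ with the weights $w^S$. The nodes of $V^I$ then arrive in an order that may depend on all random outcomes. Each reveals its input weight, its edges to the nodes seen so far, and whether it is one of the sample nodes. The benchmark is the expected optimum under $w^I$. By~\cite[Proposition~1]{GHKSV}, ratio $\gamma$ in this model gives ratio $O(\gamma)$ in each of our three models.

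We work with a simpler form. A \emph{split instance} with parameter $c$ is a fixed, unknown graph on a node set $U$ with positive weights $w$, together with unknown numbers $s_v$ such that
\[
1/c\le s_v/(1-s_v)\le c\enspace.
\]
Independently, each node $v$ is placed in the sample $S$ with probability $s_v$ and in the input $I$ otherwise. The algorithm sees $G[S]$ with its weights and then receives $I$ in adversarial order. It is compared with $\OPT(U)$, the maximum weight of an independent subset of $U$. In a \emph{timed} split instance, the nodes of $I$ carry independent uniform time stamps in $[0,1)$ and arrive in the order of these stamps.

\begin{lemma}\label{lem:split}
Let $\gamma$ be a non-decreasing function.
\begin{enumerate}
\item[(a)] Ratio $\gamma(|U|)$ on split instances gives ratio $4\gamma(2cn+2)$ in the graph sampling model. If $\gamma$ is constant, it gives ratio $2\gamma$.
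\item[(b)] Ratio $\gamma(|U|)$ on timed split instances with $c=1$ gives ratio $\gamma(n)$ in the secretary model.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As in~\cite{GHKSV}, toss a fair coin for each node when it is first seen, and erase either its input weight or its sample weight accordingly. Let $w(v)$ be the weight that remains, and let $U=\{v\mid w(v)>0\}$. Conditioned on $w$, we have a split instance with parameter $c$. Every node of the optimal input solution keeps its weight with probability $1/2$. So $\Ex{\OPT(U)}$ is at least half the benchmark, which settles the case of constant $\gamma$.

For general $\gamma$, let $O$ be an optimal solution on $U$. For every $v\in V$,
\[
\OPT(U)\,\one{v\in U}\le\OPT(U\setminus\{v\})\,\one{v\in U}+w(v)\,\one{v\in O}\enspace.
\]
The two factors of the first term on the right are independent. Summing over $v$ and using $\Ex{|U|}\le cn$, we get $\Ex{\OPT(U)\,|U|}\le(cn+1)\Ex{\OPT(U)}$. Hence outcomes with $|U|\le2cn+2$ contribute at least half of $\Ex{\OPT(U)}$.

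(b) Draw $n$ independent uniform numbers from $[0,1)$ and assign them in increasing order to the arriving nodes. Nodes with a number $t<1/2$ form the sample, and the others get the stamp $2t-1$. Ignore nodes of weight zero.
\end{proof}

For $R\subseteq U$, let $J(R)$ be a maximum-weight independent set of $G[R]$. To break ties consistently, the algorithm gives every node an independent random real label when it first sees it. We condition on the labels, so that $J(R)$ depends on $R$ only.

\section{Unweighted Independent Set}\label{sec:unweighted}

A \emph{random half} of a set contains each of its elements independently with probability $1/2$. Algorithm~\ref{alg:main} builds a set $C$ of candidates, a set $M\subseteq C$ of marked nodes, and its output $A\subseteq M$. We attach the random choices to the nodes, so $C$ and $M$ do not depend on the arrival order.

\begin{algorithm}[ht]
\DontPrintSemicolon
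\KwIn{$G[S]$ and a marking probability $q$}
$C,M,A\leftarrow\emptyset$\;
\ForAll{$v\in I$ in order of arrival}{
draw a new random half $R_v$ of $S$\;
\lIf{$v\in J(R_v\cup\{v\})$}{add $v$ to $C$}
\lIf{$v\in C$}{with probability $q$ add $v$ to $M$}
\lIf{$v\in M$ and $v$ has no neighbor in $A$}{add $v$ to $A$}
}
\Return{$A$}
\caption{Online independent set by resampling}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
With $q=1/(8c\rho)$, Algorithm~\ref{alg:main} is $16c^2(c+1)\rho$-competitive for Max-IS on split instances. Hence there is a $32c^2(c+1)\rho$-competitive algorithm in the graph sampling model, and there are $O(\rho)$-competitive algorithms in all three models.
\end{theorem}

The proof rests on two lemmas about $C$, which we state for arbitrary weights. For $v\notin T\subseteq U$, let
\[
f_v(T)=\Pr{v\in J(R\cup\{v\})},\qquad R\text{ a random half of }T\enspace.
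\]
Given $S$, the nodes $v\in I$ become candidates independently, with probabilities $f_v(S)$. A random half contains any given element with probability $1/2$. This has two consequences:
\begin{align}
f_u(T)&\le2f_u(T\cup\{v\})&&\text{for distinct }u,v\notin T,\label{eq:stable}\\
f_v(T\setminus\{v\})&=2\,\Pr{v\in J(R)}&&\text{for }v\in T\text{ and }R\text{ a random half of }T.\label{eq:loo}
\end{align}
Inequality~\eqref{eq:stable} is the reason for resampling. One additional node can change an optimal solution completely, but it can at most halve $f_u$.

\begin{lemma}\label{lem:value}
$\Ex{w(C)}\ge\OPT(U)/(c(c+1))$.
\end{lemma}

\begin{proof}
Let $R$ be a random half of $S$. The set $S\setminus\{v\}$ is independent of the event $v\in S$. So by~\eqref{eq:loo},
\[
\Pr{v\in C}=(1-s_v)\Ex{f_v(S\setminus\{v\})}\ge\frac{s_v}{c}\Ex{f_v(S\setminus\{v\})}=\frac2c\,\Pr{v\in J(R)}\enspace.
\]
Thus $\Ex{w(C)}\ge\frac2c\Ex{\OPT(R)}$. Each node of $J(U)$ lies in $R$ with probability at least $1/(2c+2)$, which gives the claim.
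\end{proof}

\begin{lemma}\label{lem:conflict}
For every $u\in U$, we have $\sum_{v\in\Gamma(u)}\Pr{u,v\in C}\le4c\rho\,\Pr{u\in C}$.
\end{lemma}

\begin{proof}
Fix $v\in\Gamma(u)$ and let $T=S\setminus\{u,v\}$. Using~\eqref{eq:stable} and $1-s_v\le cs_v$, we move $v$ from the input to the sample:
\begin{align*}
\Pr{u,v\in C}&=(1-s_u)(1-s_v)\,\Ex{f_u(T)f_v(T)}\\
&\le2c\,(1-s_u)s_v\,\Ex{f_u(T\cup\{v\})f_v(T)}\\
&=2c\,\Ex{\one{u\notin S}f_u(S)\cdot\one{v\in S}f_v(S\setminus\{v\})}\enspace.
\end{align*}
Now fix $S$ and let $R$ be a random half of it. Since $J(R)$ is independent, \eqref{eq:loo} gives
\[
\sum_{v\in\Gamma(u)\cap S}f_v(S\setminus\{v\})=2\,\Ex{|J(R)\cap\Gamma(u)|}\le2\rho\enspace.
\]
Summing the first bound over $v$ therefore yields at most $4c\rho\,\Ex{\one{u\notin S}f_u(S)}=4c\rho\,\Pr{u\in C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign to each node of $M\setminus A$ an edge to an accepted neighbor. Different nodes get different edges, and all these edges lie within $M$. For every arrival order, Lemma~\ref{lem:conflict} thus gives
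\[
\Ex{|A|}\ge q\,\Ex{|C|}-q^2\sum_u\sum_{v\in\Gamma(u)}\Pr{u,v\in C}\ge q(1-4c\rho q)\Ex{|C|}=\frac{\Ex{|C|}}{16c\rho}\enspace.
\]
Lemmas~\ref{lem:value} and~\ref{lem:split}(a) complete the proof.
\end{proof}

The example of Babaioff et al.~\cite{BIK} shows that the theorem is best possible.

\begin{proposition}\label{prop:bik}
In each of the three models, every algorithm for Max-IS has ratio $\Omega(\rho)$ on graphs with $\rho^{\rho+1}$ nodes and inductive independence number at most $\rho$.
\end{proposition}

\begin{proof}
Take $\rho^\rho$ groups of $\rho$ nodes, with edges between all nodes of different groups. Each node is active independently with probability $1/\rho$. Inactive nodes have weight zero in the prophet-inequality model and are absent in the period model. In the secretary model they have weight one and are joined to all other nodes. No independent set has more than $\rho$ nodes, and with probability at least $1-1/\e$ some group is entirely active. After its first acceptance, an algorithm can gain only from later active nodes of the same group. So its expected value is at most $2$.
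\end{proof}

\paragraph{Running time.}
If $J$ is only a $\beta$-approximation, Lemma~\ref{lem:conflict} is unchanged and Lemma~\ref{lem:value} loses a factor $\beta$. Hence our sample-based bounds are attained in polynomial time on chordal graphs~\cite{Frank} and on disk graphs with a given representation~\cite{EJS}. They are also attained in polynomial time whenever $G$ and $\prec$ are known. In that case, let $J(R)$ be a vector $z\in[0,1]^R$ that maximizes $\sum_vw(v)z_v$ subject to $\sum_{v\in\Gamma(u)\cap R}z_v\le\rho$ for all $u\in V$. Read ``$v\in J(R)$'' as an event of probability $z_v$. The proofs of both lemmas then apply as they stand.

\section{Weighted Independent Set}\label{sec:weighted}

\subsection{Upper Bounds from One Sample}

\begin{theorem}\label{thm:sample}
For Max-Weight-IS there are algorithms with competitive ratio
\begin{enumerate}
\item[(a)] $O(\rho\log n)$ in the graph sampling model, and hence in the period model;
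\item[(b)] $O\bigl(\rho+\log n/\log(2+\frac{\log n}{\rho})\bigr)$ in the secretary model.
\end{enumerate}
The bound in (b) is $O(\log n/\log\log n)$ for $\rho\le(\log n)^{1-\varepsilon}$.
\end{theorem}

We first use part of the sample to confine the weights to a known range.

\begin{lemma}\label{lem:range}
Let $\gamma\ge1$ be non-decreasing. Suppose that, given $B>0$ and $K\ge2$, ratio $\gamma(K)$ is achievable on split instances with parameter $2c$ and weights in $(B/K,B]$. Then ratio $O(\gamma((2c+4)|U|))$ is achievable on all split instances with parameter $c$. The same holds for timed instances.
\end{lemma}

\begin{proof}
Let $N=|U|$. Rank the nodes by weight, breaking ties by label, and let $v^*$ be the heaviest. We choose one of two strategies by a fair coin.

The first accepts the first input node that outranks the whole sample. It selects $v^*$ if $v^*\in I$ and the second heaviest node, if there is one, lies in $S$. This has probability at least $(c+1)^{-2}$.

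The second draws a random half $S_0$ of $S$ and stops if $S_0$ is empty. Otherwise it lets $B$ be the largest weight in $S_0$ and sets $K=(2c+4)|S_0|$. It runs the assumed algorithm on
\[
U'=\{v\in U\setminus S_0\mid B/K<w(v)\le B\}\enspace.
\]
Conditioned on $S_0$, this is a (timed) split instance with parameter $2c$, and $K\le(2c+4)N$.

Each node lies in $S_0$ independently, with a probability between $p=1/(2c+2)$ and $1/2$. Consider $v\ne v^*$ with $w(v)>w(v^*)/N$. With probability at least $p/2$ we have $v^*\in S_0$ and $v\notin S_0$. Given this, $|S_0|-1$ dominates a binomial variable with parameters $N-2$ and $p$, whose median is at least $\lfloor(N-2)p\rfloor$. So with conditional probability at least $1/2$ we have $|S_0|\ge\max\{1,(N-2)p\}$. In that case $K\ge N$ and $v\in U'$.

The nodes not considered weigh at most $2w(v^*)$ in total. Therefore
\[
\Ex{\OPT(U')}\ge\frac p4\bigl(\OPT(U)-2w(v^*)\bigr)\enspace.
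\]
The first strategy gives the claim if $w(v^*)\ge\OPT(U)/4$, and the second gives it otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
By Lemmas~\ref{lem:split} and~\ref{lem:range}, it suffices to treat split instances with a constant parameter, again called $c$, and weights in $(B/K,B]$. We must prove the stated bounds with $K$ in place of $n$.

(a) Divide the range into $\lceil\log K\rceil$ classes, within each of which weights differ by at most a factor $2$. Choose a class uniformly at random and run Algorithm~\ref{alg:main} on it with unit weights. By Theorem~\ref{thm:main}, the ratio is $O(\rho\log K)$.

(b) Let $m$ be the least integer with $m\ge16c\rho$ and $(m/(8c\rho))^m\ge K$, and put $W=m/(8c\rho)$. For $j=1,\dots,m$, class $j$ consists of the nodes with weight in $(BW^{-j},BW^{1-j}]$. Run Algorithm~\ref{alg:main} with the true weights, but mark a candidate of class $j$ exactly if its stamp lies in $[\frac{j-1}m,\frac jm)$. Given $C$, candidates are marked independently with probability $1/m$.

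A node $v\in M\setminus A$ has an accepted neighbor $u$ that arrived earlier. The class index of $u$ is at most that of $v$, so $w(v)\le W\min\{w(u),w(v)\}$. Charge $w(v)$ to the edge $\{u,v\}$. Each edge is charged at most once, and by at most $W$ times the weight of its $\prec$-smaller end. By Lemma~\ref{lem:conflict},
\[
\Ex{w(A)}\ge\frac{\Ex{w(C)}}m-\frac W{m^2}\cdot4c\rho\,\Ex{w(C)}=\frac{\Ex{w(C)}}{2m}\enspace.
\]
By Lemma~\ref{lem:value}, the ratio is $O(m)$.

To bound $m$, put $z=(\log K)/(8c\rho)$ and consider any integer $m'\ge16c\rho+4\log K/\log(2+z)$. Then
\[
\frac{m'}{8c\rho}\ge2+\frac{4z}{\log(2+z)}\ge\sqrt{2+z}\enspace.
\]
The last step is clear for $z\le2$. For $z\ge2$ it follows from $4z\ge2(2+z)$ and $\log(2+z)\le2\sqrt{2+z}$. Hence $m'\log(m'/(8c\rho))\ge2\log K$, and so $m\le m'$.
\end{proof}

\subsection{Upper Bound for Known Distributions}

\begin{theorem}\label{thm:prophet}
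In the prophet-inequality model, there is an $O(\rho\log n/\log2\rho)$-competitive algorithm for Max-Weight-IS. It need not know the arrival order, which may depend on past events.
\end{theorem}

For $\rho>\log n$, a better bound comes from~\cite[Theorem~5.1]{Zhang}. That theorem gives ratio $O(\log^2n/\log\log n)$ for independent non-negative integrable weights and any downward-closed family on $n$ elements, in an order fixed by the adversary. Together, the two theorems give the upper bound in our table.

An \emph{item} is a pair $i=(v,b)$ of a node and a positive weight $w_i=b$. It is \emph{realized} if $w(v)=b$, which has probability $p_i$. Two items are adjacent if their nodes are equal or adjacent. Order the items according to $\prec$, with ties broken arbitrarily. Let $O$ be the random set of items in an optimal solution, and let $x_i=\Pr{i\in O}\le p_i$. We discard items with $x_i=0$. Then
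\[
\sum_iw_ix_i=\Ex{\OPT},\qquad\sum_ix_i\le n,\qquad\sum_{j\in\Gamma(i)}x_j\le\rho\quad\text{for all }i\enspace.
\]
The last inequality holds because $O$ contains either an item of the node of $i$ and no item of a neighboring node, or at most $\rho$ items of later neighbors.

For a finite set $F$ of items and positive numbers $(\lambda_i)_{i\in F}$, let $Z(\lambda)=\sum_Y\prod_{i\in Y}\lambda_i$, where $Y$ ranges over the independent subsets of $F$. The \emph{hard-core distribution} gives $Y$ the probability $\prod_{i\in Y}\lambda_i/Z(\lambda)$.

\begin{lemma}\label{lem:gibbs}
Let $\beta>0$, and let $y_i>0$ and $0<\lambda_i\le\min\{p_i,\,y_i\e^{\beta w_i}\}$ for all $i\in F$. Then some online algorithm has expected value at least $(\ln Z(\lambda)-\sum_{i\in F}y_i)/\beta$.
\end{lemma}

\begin{proof}
Let $Y$ have the hard-core distribution. We sample it online, as in~\cite{ANN}. Suppose that node $v$ is next. For each item $i\in F$ of $v$, let $\theta_i$ be the probability of $i\in Y$, given that $Y$ agrees with our decisions on the earlier nodes. Removing $i$ maps the agreeing sets that contain $i$ injectively to agreeing sets, so $\theta_i\le\lambda_i\le p_i$. If $i$ is realized, accept it with probability $\theta_i/p_i$.

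Whatever happened before, $i$ is now accepted with probability $\theta_i$. Thus, for each independent set $Y_0$, the probability of $Y=Y_0$ conditioned on agreement with our decisions is a martingale. It follows that the output has the same distribution as $Y$. By Jensen's inequality,
\[
\frac{Z(y)}{Z(\lambda)}=\Ex{\prod_{i\in Y}\frac{y_i}{\lambda_i}}\ge\Ex{\e^{-\beta w(Y)}}\ge\e^{-\beta\Ex{w(Y)}}\enspace.
\]
Since $Z(y)\le\prod_i(1+y_i)\le\exp(\sum_iy_i)$, the lemma follows.
\end{proof}

The next lemma distinguishes two kinds of items. Those that are realized much more often than they are used leave enough choice to serve many weights at once. On the remaining ones, the loss does not depend on $\rho$.

\begin{lemma}\label{lem:window}
Let $W=\sqrt{2\rho}$, and let $F$ be a finite set of items whose weights differ by at most a factor $W$. Then some online algorithm has expected value at least $\sum_{i\in F}w_ix_i/(60\rho)$.
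\end{lemma}

\begin{proof}
Scale the weights into $[1,W]$. Let $F_1=\{i\in F\mid p_i\ge\e^{4W}x_i\}$ and $F_2=F\setminus F_1$.

On $F_1$, take $\beta=4$, $y_i=x_i/(2\rho)$ and $\lambda_i=y_i\e^{4w_i}\le p_i$. To estimate $Z(\lambda)$, build a random independent set $Y$ as follows. Go through $F_1$ in decreasing order, and add $i$ with probability $y_i$ if it has no neighbor in $Y$. Then
\[
\Pr{i\in Y}\ge y_i\Bigl(1-\sum_{j\in\Gamma(i)\cap F_1}y_j\Bigr)\ge\frac{y_i}2,\qquad\Pr{Y=Y_0}\le\prod_{i\in Y_0}y_i\quad\text{for all }Y_0\enspace.
\]
Hence $Z(\lambda)\ge\Ex{\e^{4w(Y)}}\ge\exp(2\sum_iw_iy_i)$. As $w_i\ge1$, Lemma~\ref{lem:gibbs} yields value at least $\frac14\sum_iw_iy_i=\sum_{i\in F_1}w_ix_i/(8\rho)$.

On $F_2$, take $\beta=5W$, $y_i=x_i/2$ and $\lambda_i=p_i$. This is admissible because $p_i<2\e^{4W}y_i\le\e^{5W}y_i$. Now $Z(\lambda)$ is the expected number of independent sets of realized items in $F_2$. These include all subsets of $O\cap F_2$, so
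\[
Z(\lambda)\ge\Ex{2^{|O\cap F_2|}}\ge2^{\sum_{i\in F_2}x_i}\enspace.
\]
Lemma~\ref{lem:gibbs} yields value at least
\[
\frac{\ln2-1/2}{5W}\sum_{i\in F_2}x_i\ge\frac1{26W^2}\sum_{i\in F_2}w_ix_i=\frac1{52\rho}\sum_{i\in F_2}w_ix_i\enspace.
\]
The better of the two algorithms achieves the claimed value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
We may assume $\rho\le n$. Let $\mu=\Ex{\OPT}$. Items lighter than $\mu/(2n)$ contribute at most $\mu/2$ to $\sum_iw_ix_i$.

By Markov's inequality, with probability at least $1/2$ no node is heavier than $2\mu$. The algorithm that accepts the first such node therefore accepts each item with $w_i>2\mu$ with probability at least $p_i/2$. It earns at least half the contribution of these items.

The remaining weights lie in $[\mu/(2n),2\mu]$. This interval is covered by $O(\log n/\log2\rho)$ ranges to which Lemma~\ref{lem:window} applies. The best of all these algorithms has the stated ratio.
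\end{proof}

\subsection{Lower Bounds}

We begin with the secretary model. Bounds of the following type go back to Im and Wang~\cite{ImWang}, and we include a short proof for the present model. Throughout this subsection, $\cT$ is a complete $d$-ary tree with $h$ levels and $\Lambda$ leaves, and $\omega(t)$ is the number of leaves in the subtree of $t$. Note that $\sum_t\omega(t)=h\Lambda$. We speak of \emph{vertices} of the tree and \emph{nodes} of the conflict graph.

\begin{proposition}\label{prop:interval}
In the secretary model, every algorithm for Max-Weight-IS has competitive ratio $\Omega(\log n/\log\log n)$, even on interval graphs.
\end{proposition}

\begin{proof}
Choose $h=\Theta(\log n/\log\log n)$ with $h^{2h}\le n$, and let $d=h^2$. Draw $N=\lceil|\cT|/h\rceil\le n$ vertices independently and uniformly. A draw of $t$ yields a node of weight $\omega(t)$, represented by the interval of leaves below $t$. The sequence of draws is a uniformly random ordering of a random instance, so it suffices to compare expectations. Padding to $n$ nodes with isolated nodes of weight zero does not help the algorithm.

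Each leaf is covered by a drawn interval with probability at least $1-1/\e$, and distinct maximal drawn intervals are disjoint. Hence $\Ex{\OPT}\ge(1-1/\e)\Lambda$.

Call a vertex \emph{clean} while nothing has been accepted in its subtree. Only clean vertices can be accepted. At any time, the topmost clean vertices have total weight at most $\Lambda$. Accepting such vertices therefore earns at most $N\Lambda/|\cT|\le2\Lambda/h$ in expectation. Any other acceptance makes a clean parent $t$ unclean and earns $\omega(t)/d$. This happens at most once for each $t$, for a total of at most $h\Lambda/d=\Lambda/h$. The ratio is thus $\Omega(h)$.
\end{proof}

In adversarial order a stronger bound holds, and it grows with $\rho$.

\begin{theorem}\label{thm:lower}
Let $\rho\ge1$ and $\rho_*=\min\{\rho,\log n\}$. In the prophet-inequality and period models, every algorithm for Max-Weight-IS has ratio $\Omega(\rho_*\log n/\log2\rho_*)$ on graphs with $n$ nodes and inductive independence number at most $\rho$. This holds even if the graph, the distributions and the order are known.
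\end{theorem}

A \emph{Bernoulli instance} $\cB$ is a graph with a fixed arrival order, in which node $i$ has a weight $w_i$ and is active independently with probability $p_i\le1/2$. Only active nodes can be accepted. Let $\opt(\cB)$ and $\alg(\cB)$ be the best expected offline and online values. We start from a block that has ratio proportional to its inductive independence number. Its construction is deferred to Section~\ref{sec:block}.

\begin{lemma}\label{lem:block}
Let $L\ge1$ be an integer and $D=3^L$. There is a Bernoulli instance $\cB$ with $2^{O(DL)}$ nodes and weights in $\{1/D,2/D,\dots,1\}$ such that $\alg(\cB)\le3$ and $\opt(\cB)\ge DL/5$. Its inductive independence number is at most $DL$, and its independent sets have at most $D^2$ nodes.
\end{lemma}

We now stack copies of a block along a tree. A heavy node will conflict with a random subtree below it. This subtree grows quickly enough to meet whatever the algorithm has accepted, yet it is sparse enough to miss most of the optimal solution.

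\begin{lemma}\label{lem:stack}
Let $\cB$ be a Bernoulli instance with $\nu$ nodes, weights at most $1$ and $\alg(\cB)\le3$. Let $\rho_0$ be its inductive independence number and $\alpha$ its independence number. Put $k=\lceil\log(\nu+2)\rceil$ and $d=8\alpha k^2$. For every $h\ge1$ there is a Bernoulli instance $\cB'$ with $(\nu d^h)^{O(1)}$ nodes and inductive independence number at most $\rho_0+k+1$ such that
\[
\opt(\cB')/\alg(\cB')\ge h\cdot\opt(\cB)/24\enspace.
\]
If $\nu=1$, the inductive independence number of $\cB'$ is $1$.
\end{lemma}

\begin{proof}
\emph{Shapes.} A \emph{random shape} with root $t\in\cT$ is a subtree defined recursively. For a leaf it is $\{t\}$. Otherwise, choose a uniformly random child of $t$ and a random shape rooted at that child. Do this $k$ times independently, and take the union of the results and $\{t\}$. A given descendant at distance $j$ lies in the shape with probability at most $(k/d)^j$.

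Let $\eta=1/(8\alpha\nu(h+k))$ and $\sigma=\lceil(|\cT|+1)/\eta^2\rceil$. For every $t$, fix shapes $\tau_{t,1},\dots,\tau_{t,\sigma}$ with root $t$ that have the following property. For all $X\subseteq\cT$, the fraction of them that avoid $X$ is within $\eta$ of the probability that a random shape with root $t$ avoids $X$. By Hoeffding's inequality, $\sigma$ independent random shapes fail this with probability at most $2^{|\cT|}\cdot2\e^{-2\sigma\eta^2}<1$, so such shapes exist.

\emph{The instance.} The nodes of $\cB'$ are the triples $(t,i,\ell)$, where $t\in\cT$, $i$ is a node of $\cB$, and $1\le\ell\le\sigma$. Their number is $|\cT|\nu\sigma=(\nu d^h)^{O(1)}$. Such a node has \emph{root} $t$, \emph{type} $i$, shape $\tau_{t,\ell}$ and weight $\omega(t)w_i$. It is active with probability $p_i'$, defined by $(1-p_i')^\sigma=1-p_i$. Note that $\sigma p_i'\le\ln2<1$. Two distinct nodes are adjacent if
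\begin{enumerate}
\item[(i)] they have the same root, and their types are equal or adjacent in $\cB$, or
\item[(ii)] their shapes share a vertex that is not the root of both.
\end{enumerate}
The roots are processed one at a time, in order of increasing height. At each root the types arrive in the order of $\cB$, with the $\sigma$ copies of a type arriving consecutively.

\emph{Inductive independence.} Order the nodes by the height of their roots, and at each root by the order $\prec$ of $\cB$. Let $v$ have root $t$. A later neighbor with another root is rooted at a strict ancestor of $t$, and its shape contains $t$. By (ii), all these neighbors form a clique. The later neighbors due to (i) contain at most $\rho_0$ independent nodes. Every remaining later neighbor has root $t$, and its shape contains one of the at most $k$ children of $t$ in the shape of $v$. These neighbors are covered by $k$ cliques. This gives the bound $\rho_0+k+1$. If $\nu=1$, any two nodes whose shapes contain $t$ are adjacent, so $\Gamma(v)$ is a clique.

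\emph{The offline value.} Call a type active at $t$ if one of its copies is active, which has probability $p_i$. At each $t$, take an optimal solution of $\cB$ for the active types, and select a uniformly random active copy of each type in it. Given the active types at all vertices, the indices $\ell$ of the selected nodes are independent and uniform.

Discard a selected node with root $t$ if $t$ lies in the shape of a selected node rooted above $t$. Discard it also if its shape shares a child of $t$ with that of another selected node with root $t$. The remaining nodes are independent. At most $\alpha$ nodes are selected at each root, so a node is discarded with conditional probability at most
\[
\alpha\sum_{j=1}^{h-1}\bigl((k/d)^j+\eta\bigr)+\alpha k\,(k/d+\eta)\le\frac17+\frac18+\alpha(h+k)\eta<\frac12\enspace.
\]
Hence $\opt(\cB')\ge h\Lambda\cdot\opt(\cB)/2$.

\emph{The online value.} Fix an algorithm, and let $X$ be the set of roots at which it accepts a node. The first node accepted at $t$ has weight at most $\omega(t)$. Further nodes accepted at $t$ have distinct later types that form an independent set of $\cB$. An online algorithm for $\cB$ can simulate this continuation, drawing for each active type which copies are active. So the continuation earns at most $3\omega(t)$ in expectation, and the algorithm's expected value is at most
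\begin{equation}\label{eq:gain}
4\sum_t\omega(t)\Pr{t\in X}\enspace.
\end{equation}

Let $a(t)$ be the probability that a new random shape with root $t$ avoids $X$. Let $\bar a(t)$ be the average of $a$ over the children of $t$, with $\bar a(t)=1$ for a leaf. Then $a(t)=\one{t\notin X}\,\bar a(t)^k$.

Condition on the history $\mathcal H_t$ before the nodes with root $t$ arrive. It determines the part of $X$ strictly below $t$, and hence $\bar a(t)$. By (ii), a node with root $t$ can be accepted only if its shape avoids this part of $X$. At most $\sigma(\bar a(t)^k+\eta)$ of the shapes do so. Since $\sigma p_i'<1$, we get $\Pr{t\in X\mid\mathcal H_t}\le\nu(\bar a(t)^k+\eta)$. We claim that
\begin{equation}\label{eq:potential}
\Ex{\one{t\in X}+2a(t)\mid\mathcal H_t}\le2\bar a(t)+\nu\eta\enspace.
\end{equation}
The random variable on the left equals either $1$ or $2\bar a(t)^k$. If $\bar a(t)\ge1/2$, both values are at most $2\bar a(t)$. If $\bar a(t)<1/2$, its conditional expectation is at most $(\nu+2)\bar a(t)^k+\nu\eta$, and $(\nu+2)\bar a(t)^k\le2\bar a(t)$ by the choice of $k$. This proves~\eqref{eq:potential}.

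For an inner vertex $t$, the product $\omega(t)\bar a(t)$ is the sum of $\omega(s)a(s)$ over its children $s$. Therefore $\sum_t\omega(t)\bar a(t)\le\Lambda+\sum_t\omega(t)a(t)$. Multiply~\eqref{eq:potential} by $\omega(t)$, take expectations and sum over $t$. The terms involving $a$ cancel, leaving
\[
\sum_t\omega(t)\Pr{t\in X}\le2\Lambda+\nu\eta h\Lambda\le3\Lambda\enspace.
\]
By~\eqref{eq:gain}, we have $\alg(\cB')\le12\Lambda$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:stack} to the block of Lemma~\ref{lem:block}. Then $k=O(DL)$ and $d=(DL)^{O(1)}$. The resulting instance has inductive independence number $O(DL)$, at most $2^{O(DL+h\log(DL))}$ nodes, and ratio $\Omega(hDL)$.

Let $\delta>0$ be a sufficiently small constant. Take the largest $L\ge1$ with $DL\le\delta\rho_*$, and let $h=\lfloor\delta\log n/\log(DL)\rfloor\ge1$. The instance then has at most $n$ nodes and inductive independence number at most $\rho$. Consecutive values of $DL=L3^L$ differ by at most a factor $6$, so $DL=\Theta(\rho_*)$ and the ratio is as claimed. Multiplying the weights by $D$ makes them integral.

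If there is no such $L$, then $\rho_*=O(1)$. Let $\cB$ be a single node of weight $1$ that is active with probability $1/2$. Then $d=32$, and a suitable $h=\Theta(\log n)$ gives ratio $\Omega(\log n)$ with inductive independence number $1$.

In both cases, pad the instance with isolated nodes of weight zero. In the prophet-inequality model, give inactive nodes weight zero. In the period model, use the same activation probabilities in all periods, so that earlier periods carry no further information.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

The construction combines the groups of~\cite{BIK} with the idea from~\cite{RS,Zhang} of letting light nodes encode the choices of heavy ones.

Take a complete ternary tree with heights $0,\dots,L$, and give a vertex $t$ of height $j$ the weight $\pi(t)=3^j/D$. Every level then has total weight $1$. Let $r=D/3$, and let $Q$ be a prime with $DL\le Q\le2DL$. At each vertex $t$ there is one \emph{group} for every polynomial of degree less than $D$ over $\mathbb F_Q$. A group consists of $r$ nodes of weight $\pi(t)$, each active with probability $1/Q$. In total there are $2^{O(DL)}$ nodes.

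For each $t$ and each descendant $s$ at distance $j\ge1$, fix an ordered set $P(t,s)\subseteq\mathbb F_Q$ of $D/3^j$ points. For fixed $t$ we choose these sets to be disjoint, which requires at most $DL\le Q$ points. Among the $D$ coefficient positions, reserve disjoint segments of lengths $D/3,D/9,\dots,D/3^L$. More than $D/2\ge r$ positions remain unreserved. A polynomial $g$ at $s$ is \emph{consistent} with a polynomial $f$ at its ancestor $t$ at distance $j$ if the $j$th segment of $g$ lists the values of $f$ on $P(t,s)$.

Two nodes are adjacent if they lie in different groups at the same vertex, or in inconsistent groups at a vertex and one of its ancestors. The vertices are processed one at a time, in order of increasing height.

An independent set has at most $r$ nodes at each vertex, hence at most $D^2$ nodes in all. If we order the nodes by height, the later neighbors of a node lie at no more than $L+1$ vertices. So the inductive independence number is at most $r(L+1)\le DL$.

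For the offline value, go down the tree. At each vertex, at least $Q^r$ groups are consistent with all groups chosen above it, and each is entirely active with probability $Q^{-r}$. With probability at least $1-1/\e$, there is such a group, and we choose it. Thus $\opt(\cB)\ge(1-1/\e)\,r(L+1)\ge DL/5$.

For the online value, let $X$ be the set of vertices at which the algorithm accepts a node. Call $t$ \emph{pinned} if the vertices of $X$ strictly below $t$ have total weight at least $\pi(t)$. This is decided before the nodes at $t$ arrive. Each $s\in X$ below $t$ prescribes the value of an acceptable polynomial at $t$ on $|P(t,s)|=D\,\pi(s)/\pi(t)$ points. At a pinned vertex, at least $D$ values are prescribed, so at most one group is available. At an unpinned vertex, only one group is available after the first acceptance. Hence, apart from first acceptances at unpinned vertices, the algorithm earns at most
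\[
\sum_t\pi(t)\,\frac rQ\le\frac{L+1}{3L}<1
\]
in expectation.

Finally, consider the topmost unpinned vertices of $X$. Their subtrees are disjoint, so their total weight is at most $1$. Since they are unpinned, the vertices of $X$ strictly below them also have total weight at most $1$. First acceptances at unpinned vertices therefore earn at most $2$, and $\alg(\cB)\le3$.\qed

\section{Conclusion}

For Max-IS, the optimal ratio is linear in the inductive independence number, and one sample is as good as full knowledge of the distributions up to a constant factor. For Max-Weight-IS and fixed $\rho$, the optimal ratio is $\Theta(\log n/\log\log n)$ in the secretary model and $\Theta(\log n)$ in the prophet-inequality and period models. In the prophet-inequality model it is now known for all $\rho$ and $n$.

Three questions remain open. First, can the factor $\log\rho$ saved in Theorem~\ref{thm:prophet} also be saved with a single sample and adversarial order? Our proof uses the distributions in an essential way. Second, what is the optimal weighted secretary ratio when $\rho$ is close to $\log n$? There our bounds differ by up to a factor $\log\log n$. Third, can ratio $O(\rho)$ for Max-IS be achieved in polynomial time when the graph is unknown?

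\begin{thebibliography}{99}

\bibitem{Akcoglu}
K.~Akcoglu, J.~Aspnes, B.~DasGupta, and M.-Y. Kao.
Opportunity cost algorithms for combinatorial auctions.
arXiv:cs/0010031, 2000.

\bibitem{ANN}
M.~R. Aminian, R.~Niazadeh, and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation.
arXiv:2603.21532, 2026.

\bibitem{BIK}
M.~Babaioff, N.~Immorlica, and R.~Kleinberg.
Matroids, secretary problems, and online mechanisms.
In \emph{Proc.\ SODA}, pages 434--443, 2007.

\bibitem{BaekMa}
J.~Baek and W.~Ma.
Prophet inequalities on the intersection of a matroid and a graph.
arXiv:1906.04899, 2019.

\bibitem{CMT}
S.~Chawla, J.~B. Miller, and Y.~Teng.
Pricing for online resource allocation: Intervals and paths.
In \emph{Proc.\ SODA}, 2019. arXiv:1708.00043.

\bibitem{EJS}
T.~Erlebach, K.~Jansen, and E.~Seidel.
Polynomial-time approximation schemes for geometric intersection graphs.
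\emph{SIAM J. Comput.}, 34(6):1302--1323, 2005.

\bibitem{Frank}
A.~Frank.
Some polynomial algorithms for certain graphs and hypergraphs.
In \emph{Proc.\ 5th British Combinatorial Conference}, pages 211--226, 1975.

\bibitem{GKK}
M.~Garg, D.~Kar, and A.~Khan.
Random-order online independent set of intervals and hyperrectangles.
arXiv:2402.14201, 2024.

\bibitem{GHKSV}
O.~G\"obel, M.~Hoefer, T.~Kesselheim, T.~Schleiden, and B.~V\"ocking.
Online independent set beyond the worst-case: Secretaries, prophets, and periods.
arXiv:1307.3192, 2013.

\bibitem{HK}
M.~Hoefer and B.~Kodric.
Combinatorial secretary problems with ordinal information.
arXiv:1702.01290, 2017.

\bibitem{ImWang}
S.~Im and Y.~Wang.
Secretary problems: Laminar matroid and interval scheduling.
In \emph{Proc.\ SODA}, 2011.

\bibitem{KRTV}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
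In \emph{Proc.\ ESA}, pages 589--600, 2013.

\bibitem{KorulaPal}
N.~Korula and M.~P\'al.
Algorithms for secretary problems on graphs and hypergraphs.
In \emph{Proc.\ ICALP}, pages 508--520, 2009.

\bibitem{Rubinstein}
A.~Rubinstein.
Beyond matroids: Secretary problem and prophet inequality with general constraints.
In \emph{Proc.\ STOC}, 2016. arXiv:1604.00357.

\bibitem{RS}
A.~Rubinstein and S.~Singla.
Secretary, prophet, and stochastic probing via big-decisions-first.
arXiv:2604.00437, 2026.

\bibitem{SBW}
J.~A. Soloff, R.~F. Barber, and R.~Willett.
Bagging provides assumption-free stability.
\emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem{YeBorodin}
Y.~Ye and A.~Borodin.
Elimination graphs.
In \emph{Proc.\ ICALP}, pages 774--785, 2009.

\bibitem{Zhang}
H.~Zhang.
Tight bounds for downward-closed prophet and secretary problems.
arXiv:2611.16880, 2026.

\end{thebibliography}

\end{document}
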